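\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pr}{pr}
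\DeclareMathOperator{\chara}{char}

\title[A commutator proof of twisted derived Torelli]{A commutator proof of the derived Torelli theorem for twisted abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the derived Torelli theorem for twisted abelian varieties of Li, Lu and Tang. The symplectic form is the commutator of two families of Fourier--Mukai kernels, so every equivalence preserves it. We also prove the converse in characteristic zero, and recover the description of derived isogenies by isogenies of square degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Derived Torelli theorem}
Let $X$ be an abelian variety over an algebraically closed field $k$. By work of Orlov \cite{Orl02} and Polishchuk \cite{Pol96}, the category $\D(X)$ is governed by $X\times\wh X$ and its symplectic structure. Given $\alpha\in\Br(X)$, Polishchuk's construction replaces this product by a symplectic abelian variety $A_{(X,\alpha)}$ isogenous to it (Definition~\ref{def:A}). Li, Lu and Tang showed that $A_{(X,\alpha)}$ plays the same role for $\D(X,\alpha)$, as Kapustin and Orlov had predicted over $\mathbb C$ \cite{KO03}. Our purpose is to give a simpler proof of their theorem.

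\begin{theorem}[{cf.\ \cite[Theorem 1.1]{LLT25}}]\label{thm:main}
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted abelian varieties over $k$, with the orders of $\alpha$ and $\beta$ invertible in $k$.
\begin{enumerate}
\item If $\D(X,\alpha)\simeq\D(Y,\beta)$, then $A_{(X,\alpha)}$ and $A_{(Y,\beta)}$ are symplectically isomorphic.
\item If $\chara k=0$, the converse holds.
\end{enumerate}
\end{theorem}

The assumption $\chara k\neq2$ made in \cite{LLT25} is not needed.

\begin{remark}
The argument relates to earlier work as follows.
\begin{itemize}
\item \textbf{Li--Lu--Tang} prove (1) by constructing a twisted version of Orlov's equivalence $\D(X\times\wh X)\simeq\D(X\times X)$ through successive equivariant categories. They then compute its effect on skyscraper sheaves and on adjoint actions. We keep their equivariant description of translations, but need neither that equivalence nor those computations.
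\item \textbf{Olsson} \cite{Ols25}, extending a theorem of Rouquier \cite{Rou11}, shows that the connected automorphism group of a $\mathbb G_m$-gerbe is a derived invariant. This statement does not involve the symplectic form. We prove the case we need directly, by the spreading argument of Orlov (see \cite[Proposition 9.39]{Huy06}).
\item \textbf{Polishchuk} \cite{Pol96,Pol12} introduced the Heisenberg groupoid, whose defining relation is the model for Proposition~\ref{prop:heis}. Part (2) is due to him, as is the idea of passing through a third Lagrangian. We prove (2) without his theory of intertwining functors.
\item \textbf{Other related work.} Zuo \cite{Zuo26} obtains an isometry by comparing Poincar\'e cocycles in an untwisted setting, much as in the last step of our proof of (1). Lemma~\ref{lem:bundle} is an explicit form of a construction of Lane \cite[\S3]{La26}, which builds on \cite{Muk78,Bri13}; see also \cite{Li25}.
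\end{itemize}
\end{remark}

\subsection{Derived isogenies}
Write $X\sim Y$, and call $X$ and $Y$ \emph{derived isogenous}, for the equivalence relation generated by the condition that $\D(X,\alpha)\simeq\D(Y,\beta)$ for some $\alpha$ and $\beta$. The proof of Theorem~\ref{thm:main} leads quickly to its main application in \cite{LLT25}.

\begin{theorem}[{\cite[Theorem 1.6]{LLT25}}]\label{thm:isog}
Let $\chara k=0$, and let $X$ and $Y$ be abelian varieties of dimension $g$. For $g\geq2$, we have $X\sim Y$ exactly when there is an isogeny $X\to Y$ of square degree. For $g=1$, we have $X\sim Y$ exactly when $X\cong Y$.
\end{theorem}

\subsection{Idea of the proof}
Choose $n$ invertible in $k$ that kills both Brauer classes.

\subsubsection*{1. The commutator}
A morphism $s\colon B\to X\times\wh X$ defines a family $T_s$ of kernels over $B$, by translating and tensoring. Two such families commute up to a line bundle on $B$. This line bundle is the pullback of the symplectic biextension of $A_{(X,\alpha)}$.

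\subsubsection*{2. Conjugation}
Conjugation by an equivalence fixes the line bundles on $B$. By rigidity, it sends $T_{ns}$ to $T_{h(s)}$ up to such a line bundle, for some homomorphism $h$. Since conjugation preserves commutators, $h$ descends to a symplectic isomorphism.

\subsubsection*{3. The converse}
A Lagrangian transverse to $\wh X$ fixes a simple twisted vector bundle $E$. The bundles $E\otimes\sP_\xi$ form the kernel of an equivalence. Any Lagrangian is reached in two such steps.

\subsection{Conventions}
Points are $k$-points, functors are derived, and equivalences are exact and $k$-linear. A \emph{skyscraper} is a twisted sheaf $k(y)$ of length one, placed in degree zero. We write $\sP$ for the normalized Poincar\'e bundle on $X\times\wh X$ and $t_x$ for translation by $x$. The symmetric homomorphisms $X\to\wh X$ are exactly the maps $\phi_L(x)=t_x^*L\otimes L^{-1}$ with $L\in\Pic(X)$ \cite[\S\S20, 23]{Mum70}.

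\section{Preliminaries on twisted abelian varieties}

This section defines the objects in Theorem~\ref{thm:main} and states the two general theorems on Fourier--Mukai functors that we use.

\subsection{Twisted sheaves}\label{ss:twisted}
Let a finite abelian group $G$ act freely on a projective variety $Z$, and let $a\in\mathrm Z^2(G,k^*)$. An \emph{$a$-linearization} of a coherent sheaf $F$ is a collection of isomorphisms $\theta_\sigma\colon\sigma^*F\to F$ such that
\[
\theta_\sigma\circ\sigma^*\theta_{\sigma'}=a_{\sigma,\sigma'}\,\theta_{\sigma+\sigma'}.
\]
If we read $a$ as a \v Cech cocycle for $Z\to Z/G$, then $a$-linearized sheaves on $Z$ are the same as $a$-twisted sheaves on $Z/G$.

Take the covering $[n]\colon X\to X$, with $n$ invertible in $k$ and $G=X[n]$. We normalize the Weil pairing so that, for $\eta\in\wh X[n]$, the linearized sheaf $[n]^*\sP_\eta$ is $\cO_X$ with $\theta_\sigma=\langle\sigma,\eta\rangle^{-1}$. A cocycle $a$ determines a homomorphism $\phi\colon X[n]\to\wh X[n]$ by
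\[
a_{\sigma,\sigma'}/a_{\sigma',\sigma}=\langle\sigma,\phi(\sigma')\rangle .
\]
Every $\alpha\in\Br(X)[n]$ comes from such a cocycle, and two cocycles give the same class exactly when their homomorphisms differ by some $\phi_L|_{X[n]}$. This is the Kummer sequence combined with $\mathrm H^2(X,\mu_n)=\Hom(\wedge^2X[n],\mu_n)$; see \cite{Ber72}. We call $a$ a \emph{presentation} of $\alpha$ of \emph{level} $n$, and always form twisted sheaves with a chosen presentation.

\subsection{The symplectic abelian variety}
Put $S_X=X\times\wh X$. The biextension $\sL_X=\pr_{23}^*\sP\otimes\pr_{14}^*\sP^{-1}$ on $S_X\times S_X$ defines the isomorphism
\[
\omega_X\colon S_X\longrightarrow\wh S_X=\wh X\times X,\qquad(x,\xi)\longmapsto(\xi,-x).
\]

\begin{definition}[\cite{Pol96,LLT25}]\label{def:A}
Let $\pi_X\colon S_X\to A_{(X,\alpha)}$ be the quotient by the graph of $\phi$. This graph is maximal isotropic in $S_X[n]$, so $n\omega_X$ descends to a unique isomorphism $\psi_X\colon A_{(X,\alpha)}\to\wh A_{(X,\alpha)}$ with
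\begin{equation}\label{eq:psi}
\wh\pi_X\,\psi_X\,\pi_X=n\,\omega_X.
\end{equation}
An isomorphism $f\colon A_{(X,\alpha)}\to A_{(Y,\beta)}$ is \emph{symplectic} if $\wh f\,\psi_Yf=\psi_X$.
\end{definition}

We omit subscripts when they are clear. The maps $\xi\mapsto\pi(0,\xi)$ and $q(\pi(x,\xi))=nx$ form an exact sequence
\[
0\longrightarrow\wh X\longrightarrow A_{(X,\alpha)}\overset{q}{\longrightarrow}X\longrightarrow0 .
\]

The level may be multiplied by any $r$ invertible in $k$, by pulling $a$ back along $[r]\colon X[rn]\to X[n]$. This replaces $\phi$ by $\phi\circ[r]$ and $\pi$ by $\pi\circ([r]\times\id)$. It leaves $\alpha$, $\psi$ and the exact sequence unchanged. We may therefore always use a common level for $X$ and $Y$. The presentations are otherwise arbitrary.

\subsection{Fourier--Mukai functors}
Let $(X,\alpha)$ and $(Y,\beta)$ be twisted abelian varieties.

\begin{theorem}[{\cite[Theorem 1.1]{CS07}}]\label{thm:CS}
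Every equivalence $\D(X,\alpha)\to\D(Y,\beta)$ has a Fourier--Mukai kernel in $\D(X\times Y,\alpha^{-1}\boxtimes\beta)$, unique up to isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2.1]{Cal00}}]\label{thm:BO}
Suppose $\chara k=0$ and $\dim X=\dim Y=g$. Let $\Psi\colon\D(Y,\beta)\to\D(X,\alpha)$ be a Fourier--Mukai functor. Assume that $\End(\Psi k(y))=k$ for all $y$, and that $\Ext^i(\Psi k(y),\Psi k(y'))=0$ unless $y=y'$ and $0\leq i\leq g$. Then $\Psi$ is an equivalence.
\end{theorem}

The latter is the twisted Bondal--Orlov--Bridgeland criterion for trivial canonical bundles. It passes from $\mathbb C$ to $k$ by the Lefschetz principle. It is not used for Theorem~\ref{thm:main}(1).

\section{Twisted autoequivalences in families}

In this section we define the kernels $T_s$ over a base and compute their commutators.

\subsection{Kernels over a base}
Let $B$ be an abelian variety, possibly a point. Let $\cK_X(B)$ be the set of isomorphism classes of objects of
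\[
\D(B\times X\times X,\ 1\boxtimes\alpha^{-1}\boxtimes\alpha).
\]
Convolution relative to $B$, written in the order of composition of functors, makes it a monoid with unit $1=\cO_{B\times\Delta}$. Pullback along any morphism $B'\to B$ is a homomorphism of monoids. The twist is trivial on $B\times\Delta$, so pushforward from $B\times\Delta$ gives embeddings
\[
\Pic(B)\subset\Pic(B\times X)\subset\cK_X(B).
\]
The subgroup $\Pic(B)$ is central, by the projection formula.

For a morphism $\xi\colon B\to\wh X$, let $\sP_\xi\in\Pic(B\times X)$ be the pullback of $\sP$.

For a morphism $x\colon B\to X$, describe kernels by $a$-linearized sheaves in the last factor. The automorphism $(b,y,z)\mapsto(b,y,z+x(b))$ of the covering commutes with $G$, so pushforward along it is an operation $K\mapsto x_*K$ on $\cK_X(B)$. It lies over the automorphism $t_{nx}\colon(b,z)\mapsto(b,z+nx(b))$ of the quotient $B\times X$. Since it moves only the last factor, base change and the projection formula give $x_*(K'K)=(x_*K')K$. Hence $x_*K=\tau_xK$, where $\tau_x=x_*1$. It follows that
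\begin{equation}\label{eq:tau}
\tau_x\tau_{x'}=\tau_{x+x'},\qquad \tau_xN=(t_{nx*}N)\,\tau_x\quad\text{for }N\in\Pic(B\times X).
\end{equation}

For $s=(x,\xi)\colon B\to S_X$, define the invertible element
\[
T_s=\tau_x\,\sP_\xi\in\cK_X(B).
\]
Its formation commutes with pullback in $B$. When $B$ is a point, we also write $T_s$ for the associated functor. It sends an $a$-linearized sheaf $F$ to $t_{x*}(F\otimes[n]^*\sP_\xi)$, and so it sends the skyscraper $k(y)$ to $k(y+nx)$.

\subsection{The Heisenberg relation}

\begin{proposition}\label{prop:heis}
\leavevmode
\begin{enumerate}
\item For $s,s'\colon B\to S_X$ we have $T_sT_{s'}T_s^{-1}T_{s'}^{-1}=(s,s')^*\sL_X^{\otimes n}\in\Pic(B)$.
\item On points, $s\mapsto T_s$ is a homomorphism with kernel $\ker\pi_X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $s=(x,\xi)$ and $s'=(x',\xi')$. Bilinearity of $\sP$ gives $t_{nx'}^*\sP_\xi\cong\sP_\xi\otimes(x',\xi)^*\sP^{\otimes n}$. By \eqref{eq:tau},
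\[
T_sT_{s'}=T_{s+s'}\cdot(x',\xi)^*\sP^{\otimes n}.
\]
Exchanging $s$ and $s'$ proves (1). The formula also shows that $T$ is a homomorphism on points.

For $\sigma,\sigma'\in G$, every $a$-linearization satisfies
\[
\theta_\sigma\circ t_\sigma^*\theta_{\sigma'}
=a_{\sigma,\sigma'}\,\theta_{\sigma+\sigma'}
=\langle\sigma',\phi(\sigma)\rangle^{-1}\,\theta_{\sigma'}\circ t_{\sigma'}^*\theta_\sigma .
\]
This says that $\theta_\sigma\colon t_\sigma^*F\to F\otimes[n]^*\sP_{\phi(\sigma)}$ is an isomorphism of linearized sheaves. Applied to the last factor of the unit kernel, it gives $\tau_{-\sigma}=\sP_{\phi(\sigma)}$, that is, $T_{(\sigma,\phi(\sigma))}=1$.

Conversely, suppose $T_{(x,\xi)}=1$. Comparing supports gives $nx=0$. Then $1=T_{(x,\xi)}=\sP_{\xi-\phi(x)}$, so $\xi=\phi(x)$.
\end{proof}

For a point $z=\pi_X(s)$ of $A_{(X,\alpha)}$ we may therefore write $T_z=T_s$, and $T_z$ determines $z$.

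\section{Twisted derived Torelli}

We now prove the first half of Theorem~\ref{thm:main}. It needs the twisted form of a standard lemma (cf.\ \cite[Corollaries 5.23 and 6.14]{Huy06}).

\subsection{Families of skyscrapers}

\begin{lemma}\label{lem:graph}
Let $B$ and $Y$ be abelian varieties, $\gamma\in\Br(B\times Y)$ and $K\in\D(B\times Y,\gamma)$. The set of points $b\in B$ at which the derived fibre $K_b$ is a skyscraper is open. If it is all of $B$, then $K$ is a twisted line bundle on the graph of a morphism $B\to Y$.
\end{lemma}

\begin{proof}
Let $p\colon B\times Y\to B$ be the projection. We may restrict to the open subset of $B$ over which the support of $K$ is finite. Choose a $\gamma^{-1}$-twisted vector bundle $V$ of rank $r>0$, and put $Q=p_*(K\otimes V)$. This is a perfect complex with
\[
\dim\mathrm H^i(Q_b)=r\cdot\operatorname{length}\mathcal H^i(K_b).
\]
So $K_b$ is a skyscraper exactly when $Q$ is a vector bundle of rank $r$ near $b$. This is an open condition.

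If it holds everywhere, then $K$ is a sheaf, flat over $B$, with fibres of length one. By Nakayama's lemma $K$ is locally cyclic, so it is a twisted line bundle on a closed subscheme. That subscheme is finite and flat of degree one over $B$, so it is a graph.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(1)}
We prove a more precise statement.

\begin{theorem}\label{thm:forward}
For every equivalence $\Phi\colon\D(X,\alpha)\to\D(Y,\beta)$ there is a symplectic isomorphism $f\colon A_{(X,\alpha)}\to A_{(Y,\beta)}$ such that $\Phi T_z\Phi^{-1}\cong T_{f(z)}$ for all points $z$.
\end{theorem}

\begin{proof}
Use a common level $n$, and write $S=S_X$. By Theorem~\ref{thm:CS}, $\Phi$ and $\Phi^{-1}$ have kernels which are mutually inverse under convolution. Conjugation by these kernels gives isomorphisms of monoids
\[
\Ad\colon\cK_X(B)\longrightarrow\cK_Y(B).
\]
They commute with pullback in $B$ and are the identity on $\Pic(B)$.

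\smallskip\noindent\textbf{Step 1.} \emph{For every point $s\in S$, the functor $\Ad(T_s)$ sends skyscrapers to skyscrapers.}

Let $U$ be the set of points with this property. It contains $0$ and is closed under addition. Put $K=\Ad(T_{\id_S})\in\cK_Y(S)$. The fibre of $K$ at $(s,y)\in S\times Y$ is the image of $k(y)$ under $\Ad(T_s)$. By Lemma~\ref{lem:graph} and the properness of $Y$, the set $U$ is open. For any $s$, the nonempty open sets $U$ and $s-U$ meet. Hence $U=S$.

\smallskip\noindent\textbf{Step 2.} \emph{There are a homomorphism $h\colon S\to S_Y$ and $N\in\Pic(S)$ such that}
\begin{equation}\label{eq:conj}
\Ad(T_{[n]_S})=T_h\,N\quad\text{in }\cK_Y(S).
\end{equation}

By Step 1 and Lemma~\ref{lem:graph}, $K$ is a twisted line bundle on the graph of a morphism $\mu\colon S\times Y\to Y$, and $\mu(0,y)=y$. A morphism of abelian varieties preserving the origin is a homomorphism. Thus $\mu(s,y)=y+u(s)$ for a homomorphism $u\colon S\to Y$.

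Pulling back along $[n]_S$, we see that $\Ad(T_{[n]_S})$ is a twisted line bundle on the graph of $(s,y)\mapsto y+nu(s)$. Hence $\tau_u^{-1}\Ad(T_{[n]_S})$ is a line bundle on $S\times\Delta$, trivial on $\{0\}\times\Delta$. By the universal property of $\wh Y$, it equals $\sP_vN$ for some $N\in\Pic(S)$ and some $v\colon S\to\wh Y$ with $v(0)=0$. Take $h=(u,v)$.

\smallskip\noindent\textbf{Step 3.} \emph{The homomorphism $h$ descends to an isomorphism $f$.}

On points, \eqref{eq:conj} reads $\Ad(T_{ns})=T_{h(s)}$. By Proposition~\ref{prop:heis}(2), $\pi_Yh$ kills the kernel of the \'etale isogeny $n\pi_X$. So there is a homomorphism $f\colon A_{(X,\alpha)}\to A_{(Y,\beta)}$ with
\[
\pi_Yh=n\,f\pi_X ,
\]
and $\Ad(T_z)=T_{f(z)}$ for all points $z$. The same construction for $\Phi^{-1}$ gives a homomorphism which is inverse to $f$ on points, hence inverse to $f$.

\smallskip\noindent\textbf{Step 4.} \emph{The isomorphism $f$ is symplectic.}

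Pull \eqref{eq:conj} back along the two projections $S\times S\to S$, and take the commutator of the two resulting equations. The pullbacks of $N$ are central, and $\Ad$ fixes $\Pic(S\times S)$. So Proposition~\ref{prop:heis}(1) gives
\[
([n]\times[n])^*\sL_X^{\otimes n}\cong(h\times h)^*\sL_Y^{\otimes n}.
\]
In other words, $n^3\omega_X=\wh h\,(n\omega_Y)\,h$. By \eqref{eq:psi} and Step 3, this becomes
\[
n^2\,\wh\pi_X\,\psi_X\,\pi_X=n^2\,\wh\pi_X\,(\wh f\,\psi_Yf)\,\pi_X .
\]
Cancelling the isogenies gives $\psi_X=\wh f\,\psi_Yf$.
\end{proof}

\section{Lagrangian subvarieties and the converse}

From now on $\chara k=0$ and $g=\dim X$. An abelian subvariety $j\colon W\hookrightarrow A_{(X,\alpha)}$ is \emph{Lagrangian} if $\dim W=g$ and $\wh{\jmath}\,\psi j=0$. For example, $\wh X$ is Lagrangian. Two Lagrangians are \emph{transverse} if their intersection is finite. We shall move any Lagrangian to the standard one by two explicit equivalences.

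For a homomorphism $\lambda\colon X\to\wh X$, put $w_\lambda(x)=\pi(x,\lambda x)$. By \eqref{eq:psi},
\begin{equation}\label{eq:graphs}
q\,w_\lambda=[n],\qquad \wh w_\lambda\,\psi\,w_{\lambda'}=n(\lambda'-\wh\lambda).
\end{equation}
Thus $w_\lambda(X)$ is Lagrangian exactly when $\lambda$ is symmetric, and it is then transverse to $\wh X$.

\subsection{Equivalences from projective representations}

\begin{lemma}\label{lem:bundle}
Let $M$ be a $b$-linearized line bundle on $X$, for some $b\in\mathrm Z^2(G,k^*)$. Let $V$ be an irreducible projective representation of $G=X[n]$ with cocycle $a/b$, so that $E=V\otimes M$ defines an $\alpha$-twisted bundle.
\begin{enumerate}
\item The characters of $G$ occurring in $\End_k(V)$ form a subgroup $H\subset\wh X[n]$ of order $(\dim V)^2$.
\item There are $\beta\in\Br(\wh X/H)$ and an equivalence $\Psi\colon\D(\wh X/H,\beta)\to\D(X,\alpha)$ with $\Psi k(0)\cong E$.
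\end{enumerate}
\end{lemma}

\begin{proof}
The abelian group $G$ acts linearly on $\End_k(V)$ by conjugation. The kernel of an eigenvector is a $G$-stable subspace of $V$, so every eigenvector is invertible. Hence the characters that occur form a group. Each occurs once, by Schur's lemma. This proves (1), and shows that on the quotient
\[
\mathcal{E}nd(E)\cong\bigoplus_{\eta\in H}\sP_\eta,\qquad E\otimes\sP_\eta\cong E\quad(\eta\in H).
\]
A nontrivial line bundle in $\Pic^0(X)$ has no cohomology. Therefore
\begin{equation}\label{eq:ext}
\Ext^i(E\otimes\sP_\xi,E\otimes\sP_{\xi'})\cong
\begin{cases}
\mathrm H^i(X,\cO_X)&\text{if }\xi'-\xi\in H,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

The twisted bundle $\sE=\pr_1^*E\otimes\sP$ on $X\times\wh X$ has only scalar endomorphisms. For each $\eta\in H$, choose an isomorphism
\[
(\id\times t_\eta)^*\sE\cong\pr_1^*(E\otimes\sP_\eta)\otimes\sP\cong\sE .
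\]
These isomorphisms compose correctly up to scalars, so they form a $c$-linearization for some $c\in\mathrm Z^2(H,k^*)$. Let $\beta^{-1}\in\Br(\wh X/H)$ be the class of $c$. Then $\sE$ descends to an $\alpha\boxtimes\beta^{-1}$-twisted bundle on $X\times\wh X/H$. The functor $\Psi$ with this kernel sends $k(\xi+H)$ to $E\otimes\sP_\xi$. It is an equivalence by \eqref{eq:ext} and Theorem~\ref{thm:BO}.
\end{proof}

\begin{proposition}\label{prop:transverse}
Let $W\subset A_{(X,\alpha)}$ be a Lagrangian transverse to $\wh X$. Then Lemma~\ref{lem:bundle} provides a pair $(X',\alpha')=(\wh X/H,\beta)$ with $\D(X',\alpha')\simeq\D(X,\alpha)$, for which some symplectic isomorphism $A_{(X,\alpha)}\to A_{(X',\alpha')}$ carries $W$ onto $\wh{X'}$.
\end{proposition}

\begin{proof}
The map $q|_W$ is an isogeny. After raising the level, there is an isogeny $w\colon X\to W$ with $qw=[n]$. Then $w-w_0$ takes values in $\ker q=\wh X$, so $w=w_\lambda$ for some $\lambda$. By \eqref{eq:graphs}, $\lambda$ is symmetric, say $\lambda=\phi_L$.

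The line bundle $M=L^{\otimes n}$ is invariant under $G$. Any choice of isomorphisms $t_\sigma^*M\cong M$ is a $b$-linearization for some $b$. Choose a simple module $V$ over the group algebra of $G$ twisted by $a/b$. Apply Lemma~\ref{lem:bundle} to $E=V\otimes M$, obtaining $\Psi\colon\D(X',\alpha')\to\D(X,\alpha)$.

We claim that $T_zE\cong E$ for all $z\in W$. For $x\in X$, the two cocycles cancel on $t_{x*}M\otimes M^{-1}$. This bundle therefore descends to a line bundle $N$ on the quotient, and $\tau_xE\cong E\otimes N$. Since $[n]^*N\cong[n]^*\sP_{-\lambda x}$, we have $N\cong\sP_{-\lambda x-\eta}$ for some $\eta\in\wh X[n]$. Thus $T_{(x,\lambda x+\eta)}$ fixes $E$, and so does its $n$-th power $T_{w(nx)}$. The claim follows because $x\mapsto w(nx)$ maps onto $W$.

Let $f$ be the symplectic isomorphism attached to $\Psi^{-1}$ by Theorem~\ref{thm:forward}. For $z\in W$, the functor $T_{f(z)}$ fixes $\Psi^{-1}E\cong k(0)$. Hence $q(f(z))=0$. So $f(W)\subset\wh{X'}$, and equality holds by dimension.
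\end{proof}

\subsection{Two lemmas on Lagrangians}

\begin{lemma}\label{lem:third}
For every Lagrangian $W_0\subset A_{(X,\alpha)}$ there is a Lagrangian transverse to both $W_0$ and $\wh X$.
\end{lemma}

\begin{proof}
Fix a polarization $\lambda$. For $m=0,\dots,g$, let $j_m\colon X_m\hookrightarrow X$ be the identity component of $w_{m\lambda}^{-1}(W_0)$. Since $W_0$ is Lagrangian, \eqref{eq:graphs} gives $\wh\jmath_m\lambda j_{m'}=0$ for $m\neq m'$. So the sum map $\prod_mX_m\to X$ pulls $\lambda$ back to a product of polarizations, and must have finite kernel. Thus $\sum_m\dim X_m\leq g$, and some $X_m$ is zero. For this $m$, take $w_{m\lambda}(X)$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If a symplectic isomorphism $f\colon A_{(X,\alpha)}\to A_{(X',\alpha')}$ carries $\wh X$ onto $\wh{X'}$, then $(X,\alpha)\cong(X',\alpha')$.
\end{lemma}

\begin{proof}
Use a common level, and mark the data of $(X',\alpha')$ with primes. The map $f$ induces an isomorphism $X\cong X'$ of the quotients, so we may assume that $X'=X$ and $q'f=q$. Then $f\pi=\pi'F$, where $F(x,\xi)=(x,\lambda x+\delta\xi)$ for some homomorphisms $\lambda$ and $\delta$. Since $f$ is symplectic, \eqref{eq:psi} gives
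\[
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
=\omega=\wh F\omega F=
\begin{pmatrix}\lambda-\wh\lambda&\delta\\-\wh\delta&0\end{pmatrix}.
\]
Hence $\delta=1$ and $\lambda$ is symmetric. As $F$ maps $\ker\pi$ into $\ker\pi'$, we get $\phi'=\phi+\lambda|_{X[n]}$. By \S\ref{ss:twisted}, $\alpha'=\alpha$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(2)}\label{ss:converse}
Let $f\colon A_{(X,\alpha)}\to A_{(Y,\beta)}$ be symplectic, and put $W_0=f^{-1}(\wh Y)$. By Lemma~\ref{lem:third}, choose a Lagrangian $W$ transverse to $W_0$ and to $\wh X$.

Proposition~\ref{prop:transverse}, applied to $W$, gives $(X',\alpha')$ and a symplectic isomorphism $f'$ with $f'(W)=\wh{X'}$. Now $f'(W_0)$ is transverse to $\wh{X'}$. A second application gives $(X'',\alpha'')$ and $f''$ with $f''f'(W_0)=\wh{X''}$. Lemma~\ref{lem:rigid}, applied to $f''f'f^{-1}$, shows that $(Y,\beta)\cong(X'',\alpha'')$. Therefore
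\[
\D(X,\alpha)\simeq\D(X',\alpha')\simeq\D(X'',\alpha'')\simeq\D(Y,\beta).
\]
This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Derived isogeny and isogenies of square degree}

We finish by proving Theorem~\ref{thm:isog}. As in \cite{LLT25}, the sufficiency is reduced to isogenies with elementary kernels.

\subsection{From equivalences to isogenies}
Suppose $\D(X,\alpha)\simeq\D(Y,\beta)$. By Theorem~\ref{thm:forward} and \S\ref{ss:converse}, $Y$ is obtained from $X$ by two steps of the form $X\mapsto\wh X/H$, with $H$ as in Lemma~\ref{lem:bundle}. The order of $H$ is a square, and so is the degree of a polarization $X\to\wh X$. Hence there is an isogeny $X\to Y$ of square degree.

Now let $g=1$. By Burnside's theorem, the operators coming from $G$ span $\End_k(V)$. So $H$ is the image of the map $G\to\Hom(G,k^*)$ given by their commutator pairing. Every alternating pairing on $(\ZZ/n)^2$ is a power of a perfect one. Thus $H=\wh X[d]$ for some $d$, and $\wh X/H\cong X$. This settles the case $g=1$.

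\subsection{From isogenies to equivalences}
Let $\ell$ be a prime, and let $H\subset\wh X[\ell]$ be isomorphic to $(\ZZ/\ell)^2$. The group $X[\ell]$ surjects onto the character group of $H$. The latter acts projectively and irreducibly on $V=k^\ell$, by the cyclic shift and by $\operatorname{diag}(1,\zeta,\dots,\zeta^{\ell-1})$, where $\zeta$ is a primitive $\ell$-th root of unity. The $\ell^2$ characters occurring in $\End_k(V)$ are exactly the elements of $H$.

Let $\alpha$ be the class of the cocycle of $V$. Lemma~\ref{lem:bundle} with $M=\cO_X$ gives $X\sim\wh X/H$. The trivial representation gives $X\sim\wh X$ in the same way. Exchanging $X$ and $\wh X$, we obtain
\begin{equation}\label{eq:elem}
X\sim X/H\quad\text{for every subgroup }H\subset X\text{ with }H\cong(\ZZ/\ell)^2 .
\end{equation}

Assume $g\geq2$. A finite abelian group of square order has a filtration in which each quotient has order the square of a prime. By induction and \eqref{eq:elem}, it suffices to show that $X\sim X/C$ when $C=\langle c\rangle$ is cyclic of order $\ell^2$. Choose $b_1,b_2\in X[\ell]$ such that $\ell c,b_1,b_2$ are linearly independent. Put $C_1=\langle\ell c,b_1\rangle$ and $C_2=\langle c,b_1,b_2\rangle$. The groups $C_1$, $C_2/C_1$ and $C_2/C$ are all isomorphic to $(\ZZ/\ell)^2$, so
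\[
X\sim X/C_1\sim X/C_2\sim X/C .
\]
This proves Theorem~\ref{thm:isog}.\qed

\end{document}
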